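\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\cip}{\stackrel{\P}{\to}}
\newcommand{\cid}{\stackrel{d}{\to}}
\newcommand{\op}{o_\P(1)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Extreme canonical correlations of heavy-tailed samples]{Extreme canonical correlations of heavy-tailed samples: the sharp tail condition and Poisson limits}
\author{Claude}
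\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest sample canonical correlations between two independent data matrices with iid entries, when both dimensions are proportional to the sample size. Their convergence to the right endpoint of Wachter's law has been known under a weak fourth moment condition on both samples. For centered entries $\xi,\eta$ with finite variance, we prove that this convergence holds if and only if $x^6\,\P(|\xi|>x)\,\P(|\eta|>x)\to0$. For equally distributed samples the critical tail index is therefore $3$, not $4$. For regularly varying tails we also find the joint limit laws in the two other regimes. At criticality the outliers form a Poisson process. Beyond it, the largest correlations tend to one with Weibull-type fluctuations, and each of the corresponding canonical variates concentrates on one observation. The proofs approximate Gram matrices of the large entries by their diagonals. The results extend to samples with a finite number of common factors.
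\end{abstract}
\maketitle

\section{Introduction}

Many data sets record two large groups of variables on the same individuals or dates, such as gene expressions and clinical measurements, or returns in two markets. \emph{Canonical correlation analysis} (CCA) looks for linear combinations, one from each group, that are as strongly correlated as possible. If the numbers of variables are comparable with the sample size, the sample canonical correlations are large even for independent groups. A signal can then be recognized only by comparison with the largest value that noise alone produces. Our aim is to determine this value for noise with finite variance and possibly heavy tails.

We consider independent data matrices
\[
X=(\xi_{ti})\in\R^{n\times p},\qquad Y=(\eta_{tj})\in\R^{n\times q},
\]
whose rows are the observations. Their entries are iid copies of $\xi$ and $\eta$, respectively, and
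\begin{equation}\label{eq:standing}
\E\xi=\E\eta=0,\quad \E\xi^2=\E\eta^2=1,\quad \frac pn\to c_1>0,\quad \frac qn\to c_2>0,\quad c_1+c_2<1 .
\end{equation}
Let $H_X$ and $H_Y$ be the orthogonal projections onto the column spaces. The squared sample canonical correlations
\[
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_q
\]
are the $q$ largest eigenvalues of $H_YH_XH_Y$. If $Y$ has full rank, they are the eigenvalues of $(Y'Y)^{-1}Y'H_XY$. They are unchanged when $X$ and $Y$ are multiplied on the right by invertible matrices, so arbitrary non-singular covariances within each group are covered.

\subsection{The light-tailed case}
For Gaussian data, Wachter \cite{wachter} showed that the empirical distribution of the $\lambda_k$ converges to a deterministic law whose support has right endpoint
\[
\lambda_+=\Big(\sqrt{c_1(1-c_2)}+\sqrt{c_2(1-c_1)}\Big)^2<1 .
\]
Yang and Pan \cite{yangpan} proved the same under \eqref{eq:standing} alone. In particular,
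\begin{equation}\label{eq:lower}
\lambda_k\ge\lambda_+-\op\qquad\text{for every fixed }k .
\end{equation}
The corresponding upper bound,
\begin{equation}\label{eq:edge}
\lambda_1\cip\lambda_+ ,
\end{equation}
is more delicate. For Gaussian data it follows from the Tracy--Widom limit of Johnstone \cite{johnstone}. That limit was extended by Han, Pan and Yang \cite{hpy} to entries with moments of all orders, and by Yang \cite{yang} to entries with
\begin{equation}\label{eq:four}
x^4\big[\P(|\xi|>x)+\P(|\eta|>x)\big]\to0,\qquad x\to\infty .
\end{equation}
To our knowledge, \eqref{eq:four} is the weakest condition under which \eqref{eq:edge} has been proved. The exception is the case of one Gaussian sample, where rotation invariance makes the law of the other sample irrelevant.

Correlated samples produce outliers. Define
\begin{equation}\label{eq:g}
\begin{gathered}
g(\theta)=\frac{(c_1+(1-c_1)\theta)(c_2+(1-c_2)\theta)}{\theta},\qquad
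\theta_c=\sqrt{\frac{c_1c_2}{(1-c_1)(1-c_2)}},\\
\gamma(\theta)=g(\theta\vee\theta_c).
\end{gathered}
\end{equation}
The function $g$ decreases on $(0,\theta_c]$ and increases from $\lambda_+$ to $1$ on $[\theta_c,1]$. Bao, Hu, Pan and Zhou \cite{bhpz} proved for Gaussian data that a squared population canonical correlation $\theta$ produces a sample value near $\gamma(\theta)$. Ma and Yang \cite{mayang} extended this under fourth moment assumptions.

\subsection{The heavy-tailed case}
For the largest eigenvalue of a sample covariance matrix, a condition like \eqref{eq:four} cannot be weakened; see Ding and Yang \cite{dingyang}. If the tail index is below $4$, the largest eigenvalues have Poisson limits, as shown by Soshnikov \cite{soshnikov} and Auffinger, Ben Arous and P\'ech\'e \cite{abp}. Heiny and Mikosch \cite{hm} obtained these limits for general growth rates from a simple principle. A heavy-tailed Gram matrix is close in spectral norm to its diagonal, and the extremes of the diagonal are governed by large deviations of iid sums. Perturbation bounds then transfer the conclusions to eigenvalues and eigenvectors.

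Self-normalized statistics are more robust. For sample correlation matrices with regularly varying entries, Li, Pan, Xie and Zhou \cite{lpxz} found that $x^3\P(|\xi|>x)\to0$ characterizes the universal central limit theorem for linear spectral statistics. Phase transitions for the extreme eigenvalues of these matrices were studied recently in \cite{lpzz,staircase}. A correlation matrix is normalized by the diagonal of $X'X$. In CCA one normalizes by the whole matrices $X'X$ and $Y'Y$, and these results do not apply.

We settle the question of when \eqref{eq:edge} holds. Put
\[
\psi(x)=x^6\,\P(|\xi|>x)\,\P(|\eta|>x).
\]
\emph{Under \eqref{eq:standing}, the convergence \eqref{eq:edge} holds if and only if $\psi(x)\to0$ as $x\to\infty$.} For equally distributed samples the condition reads $x^3\P(|\xi|>x)\to0$. If one sample has a finite fourth moment, a finite variance suffices for the other.

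The exponent $6$ has a short explanation. An entry of order $\sqrt n$ turns a column of $X$ towards a coordinate axis. This is harmless unless a column of $Y$ is turned towards the same axis. The expected number of such coincidences is $npq\,\P(|\xi|>\sqrt n)\P(|\eta|>\sqrt n)$, which is of order $\psi(\sqrt n)$.

The principle of \cite{hm} cannot be applied to $XX'$ itself, because the heavy tails and the bulk of the spectrum now act on the same scale. We first show that all outliers are determined by the tail parts of $X$ and $Y$. We then apply the diagonal approximation to the Gram matrix of the tail part of one sample, restricted to the observations in which the other sample is large.

The first step rests on the universality theorem of Brailovskaya and van Handel \cite{bvh}. The idea of applying that theorem conditionally on the large entries is taken from Han \cite{han}, who used it for smallest singular values. The block linearization that we use is standard; see \cite{yang} for CCA.

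When $\psi(x)\to0$, our results are of first order. We do not prove that the Tracy--Widom limit persists beyond \eqref{eq:four}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the approximation of the outliers, the sharp tail condition, the Poisson limits and the localization of the canonical variates. The longer proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:spiked} treats samples with common factors, and Appendix~\ref{app} collects auxiliary results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tail conditions}
Condition \eqref{eq:standing} is assumed throughout. For limit laws we also assume regular variation:
\begin{equation}\label{eq:rv}
\P(|\xi|>x)=x^{-\alpha_1}\ell_1(x),\qquad \P(|\eta|>x)=x^{-\alpha_2}\ell_2(x),\qquad \alpha_1,\alpha_2>2,
\end{equation}
with slowly varying $\ell_1,\ell_2$. We write $\alpha=(\alpha_1+\alpha_2)/2$ and distinguish two cases.
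\begin{itemize}
\item In the \emph{critical case}, $\psi(x)\to\psi_\infty\in(0,\infty)$, so that $\alpha=3$. We put $b_n=1$.
\item In the \emph{supercritical case}, $\psi(x)\to\infty$, which holds whenever $\alpha<3$. We choose $b_n$ such that
\[
npq\,\P(|\xi|>b_n\sqrt n)\,\P(|\eta|>b_n\sqrt n)\to1 .
\]
Then $b_n\to\infty$, and $b_n^2$ equals $n^{3/\alpha-1}$ up to a slowly varying factor.
\end{itemize}

\subsection{Notation}
The \emph{tail part} of $X$ is
\[
L_X=n^{-1/2}\big(\tilde\xi_{ti}-\E\tilde\xi\,\big)_{t\le n,\,i\le p},\qquad \tilde\xi_{ti}=\xi_{ti}\1_{\{|\xi_{ti}|>\log n\}} ,
\]
and $L_Y$ is defined in the same way. We have $\tau_n:=\E\tilde\xi^2+\E\tilde\eta^2\to0$. The diagonal entries of $L_XL_X'$ are denoted by $D_1,\dots,D_n$. We measure the weight of the tails by
\[
\pi_X=n\,\E\big[\min(\xi^2/n,1)^4\big]=8n\int_0^1s^7\,\P(|\xi|>s\sqrt n)\,ds
\]
and the analogous $\pi_Y$. By Markov's inequality,
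\begin{equation}\label{eq:markov}
n\,\P(|\xi|>x\sqrt n)\le x^{-8}\pi_X,\qquad 0<x\le1 .
\end{equation}

For a symmetric $n\times n$ matrix $S$ and an $n\times q$ matrix $C$, let $\theta_1[S,C]\ge\dots\ge\theta_q[S,C]$ be the eigenvalues of $(I+C'C)^{-1}C'SC$. For an $n\times p$ matrix $A$ put
\[
\Pi(A)=A(I+A'A)^{-1}A'=I-(I+AA')^{-1},\qquad \theta_k(A,C)=\theta_k[\Pi(A),C].
\]
The $\theta_k(A,C)\in[0,1)$ are the squared singular values of
\[
(I+A'A)^{-1/2}A'C(I+C'C)^{-1/2}.
\]
Hence the non-zero ones are symmetric in $A$ and $C$. For scalars, $\theta_1(a,c)=f(a^2)f(c^2)$, where $f(x)=x/(1+x)$. If $A=A_1\oplus A_2$ and $C=C_1\oplus C_2$ with respect to the same orthogonal splitting of $\R^n$, the non-zero $\theta_k(A,C)$ are those of $(A_1,C_1)$ together with those of $(A_2,C_2)$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, and $\preceq$ for the order of symmetric matrices. The matrix $A_T$ consists of the rows of $A$ with index in $T$. The letter $c$ denotes positive constants that may change from line to line, and whp means with probability tending to one. All data matrices that we invert have full column rank whp; see \eqref{eq:smin}.

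\section{Main results}\label{sec:main}

\subsection{Basic approximations}
Our first result locates all outliers, under no condition other than \eqref{eq:standing}.

\begin{theorem}\label{thm:approx}
\begin{enumerate}
\item Let $H$ be an orthogonal projection of rank $p$ in $\R^n$, independent of $Y$, and put $\widetilde H=(H-c_1I)/(1-c_1)$. The ordered eigenvalues $\lambda_k(H)$ of $(Y'Y)^{-1}Y'HY$ satisfy
\[
\max_{k\le q}\big|\lambda_k(H)\vee\lambda_+-\gamma\big(\theta_k[\widetilde H,L_Y]\big)\big|\cip0 .
\]
\item The squared sample canonical correlations satisfy
\[
\max_{k\le q}\big|\lambda_k\vee\lambda_+-\gamma\big(\theta_k(L_X,L_Y)\big)\big|\cip0 .
\]
\end{enumerate}
\end{theorem}

Thus the tail parts act like a signal with squared population canonical correlations $\theta_k(L_X,L_Y)$. They may have unbounded norm, and the number of outliers may diverge. The proof is given in Section~\ref{sec:proofs}.

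\begin{remark}
Part (1) needs no assumption on $X$ beyond its rank and its independence of $Y$. Suppose that $x^4\P(|\eta|>x)\to0$. Then $n\pi_Y\to0$ by dominated convergence, and $\max_{t,j}|\eta_{tj}|=o_\P(\sqrt n)$. Lemma~\ref{lem:sparse} gives $\|L_Y\|\cip0$. Hence there are no outliers above $\lambda_+$, even if the entries of $X$ are dependent or have infinite variance.
\end{remark}

To evaluate $\theta_k(L_X,L_Y)$ we use the following version of the diagonal approximation of \cite{hm}.

\begin{proposition}\label{prop:diag}
Let $T\subset\{1,\dots,n\}$ be independent of $X$, with $\E|T|=O(\sqrt n)$. Then
\[
\big\|(L_X)_T(L_X)_T'-\diag(D_t:t\in T)\big\|\cip0 .
\]
If also $\pi_X\,\E|T|\to0$, then $\|(L_X)_T\|\cip0$.
\end{proposition}

\begin{proof}
The entries of $L_X$ are independent and centered, with variance at most $\tau_n/n$. Given $T$, the squared Frobenius norm of the off-diagonal part therefore has expectation at most $|T|^2p\,\tau_n^2/n^2$, which tends to zero in probability. For $\ep>0$, the large deviation bound of Lemma~\ref{lem:ld} gives
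\[
\P\big(\max_{t\in T}D_t>\ep\big)\le c(\ep)\,\pi_X\,\E|T| .
\]
This proves the second statement.
\end{proof}

\subsection{The sharp tail condition}

\begin{theorem}\label{thm:iff}
Under \eqref{eq:standing} the following statements are equivalent.
\begin{enumerate}
\item $x^6\,\P(|\xi|>x)\,\P(|\eta|>x)\to0$ as $x\to\infty$.
\item $\lambda_k\cip\lambda_+$ for every fixed $k\ge1$.
\item $\P(\lambda_1>r)\to0$ for some $r<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (2) implies (3).

\emph{(1) implies (2).} By \eqref{eq:lower} and Theorem~\ref{thm:approx}, it suffices to prove
\begin{equation}\label{eq:theta0}
\theta_1(L_X,L_Y)\cip0 .
\end{equation}
The function $\psi$ is bounded and tends to zero. By monotonicity of the tails and dominated convergence,
\[
n\,\pi_X\pi_Y\le64\int_0^1\!\!\int_0^1\frac{(su)^7}{(s\wedge u)^6}\,\psi\big((s\wedge u)\sqrt n\big)\,ds\,du\to0 .
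\]
So for large $n$, one of $\pi_X,\pi_Y$ is at most $n^{-1/2}$. The claim \eqref{eq:theta0} is symmetric in the two samples. After splitting the integers into two subsequences, we may assume that $\pi_Y\le n^{-1/2}$.

Let $C$ be the sparse approximation of $L_Y$ from Lemma~\ref{lem:sparse}, with $\delta=1/2$ and $d=4$. Fix $\ep\in(0,1)$ and put
\[
T=\{t:\max_j|C_{tj}|>\ep\}.
\]
Then $\|C_{T^c}\|\le4\ep$ whp. By \eqref{eq:markov}, $\E|T|\le\ep^{-8}n\pi_Y$. Hence $\E|T|=O(\sqrt n)$ and $\pi_X\E|T|\to0$, and Proposition~\ref{prop:diag} gives $\|(L_X)_T\|\cip0$. Lemma~\ref{lem:theta}(3) now yields $\theta_1(L_X,C)\le16\ep^2$ whp. Since $\|L_Y-C\|\cip0$ and $\ep$ is arbitrary, \eqref{eq:theta0} follows from Lemma~\ref{lem:theta}(2).

\emph{(3) implies (1).} Suppose that $\psi(x_l)\ge\delta>0$ for some $x_l\to\infty$. Fix $a>1$ and take $n=\lfloor x_l^2/a^2\rfloor$. Call $t$ a coincidence if row $t$ of $X$ and row $t$ of $Y$ both contain an entry of modulus greater than $x_l$.

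Since the variances are finite, $n\P(|\xi|>x_l)$ and $n\P(|\eta|>x_l)$ tend to zero. The probability that a given $t$ is a coincidence therefore tends to zero and is equivalent to
\[
pq\,\P(|\xi|>x_l)\P(|\eta|>x_l)\sim c_1c_2a^{-6}\psi(x_l)/n .
\]
So a coincidence occurs with probability at least $1-\exp(-c_1c_2a^{-6}\delta)-o(1)$.

Condition on the first coincidence $t$ and on its row, and choose $i,j$ with $|\xi_{ti}|,|\eta_{tj}|>x_l\ge a\sqrt n$. Each other row is either unconditioned or conditioned on an event of probability at least $1/2$. By Markov's inequality,
\[
\sum_{s\ne t}(\xi_{si}^2+\eta_{sj}^2)\le8n
\]
with conditional probability at least $1/2$. In that case column $i$ of $X$ and column $j$ of $Y$ both make an angle of at most $\sqrt8/a$ with the $t$th coordinate axis, so $\lambda_1\ge1-32/a^2$. Thus
\[
\limsup_{n\to\infty}\P(\lambda_1\ge1-32/a^2)>0
\]
for every $a>1$, and (3) fails.
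\end{proof}

\subsection{Point process convergence}
Under regular variation, each extreme canonical correlation comes from a single observation. Define the iid quantities
\[
\xi_t^*=n^{-1/2}\max_i|\xi_{ti}|,\qquad \eta_t^*=n^{-1/2}\max_j|\eta_{tj}|,
\]
\[
\Theta_t=f(\xi_t^{*2})f(\eta_t^{*2}),\qquad \Delta_t=\frac{\xi_t^{*2}\eta_t^{*2}}{\xi_t^{*2}+\eta_t^{*2}},\qquad t=1,\dots,n,
\]
with $0/0=0$. Write $\Theta_{(k)}$ and $\Delta_{(k)}$ for the $k$th largest values. We also need the $n\times n$ matrix
\[
\Xi=Y\big(Y'(I-H_X)Y\big)^{-1}Y' .
\]
Its non-zero eigenvalues are $1/(1-\lambda_k)$, $k\le q$. The corresponding unit eigenvectors $w_k$ are the normalized \emph{canonical variates} of $Y$.

\begin{theorem}\label{thm:rv}
Assume \eqref{eq:rv}.
\begin{enumerate}
\item In the critical case,
\[
\max_{k\le q}\big|\lambda_k\vee\lambda_+-\gamma(\Theta_{(k)})\big|\cip0 .
\]
\item In the supercritical case,
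\[
b_n^{-2}\,\big\|(1-c_1-c_2)\,\Xi-\diag(\Delta_1,\dots,\Delta_n)\big\|\cip0 .
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofrv}. To state the limit laws, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Put
\[
k_\alpha=\frac{\Gamma(1+\alpha_1/2)\,\Gamma(1+\alpha_2/2)}{\Gamma(1+\alpha)}
\]
and, in the critical case,
\[
\Lambda(\theta)=c_1c_2\psi_\infty\,\frac{\alpha_1}{2}\int_0^{1/\theta-1}s^{\alpha_1/2-1}\Big(\frac1{\theta(1+s)}-1\Big)^{\alpha_2/2}ds,\qquad 0<\theta<1 .
\]
The function $\Lambda$ decreases continuously and strictly from $\infty$ to $0$.

\begin{theorem}\label{thm:pp}
Assume \eqref{eq:rv} and fix $k\ge1$.
\begin{enumerate}
\item In the critical case,
\[
(\lambda_1,\dots,\lambda_k)\cid\big(\gamma(\Lambda^{-1}(\Gamma_1)),\dots,\gamma(\Lambda^{-1}(\Gamma_k))\big).
\]
In particular, $\P(\lambda_1\le g(\theta))\to e^{-\Lambda(\theta)}$ for $\theta\in(\theta_c,1)$, and the limit law of $\lambda_1$ has an atom of mass $e^{-\Lambda(\theta_c)}$ at $\lambda_+$.
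\item In the supercritical case,
\[
\frac{k_\alpha^{1/\alpha}\,b_n^2}{1-c_1-c_2}\,(1-\lambda_1,\dots,1-\lambda_k)\cid\big(\Gamma_1^{1/\alpha},\dots,\Gamma_k^{1/\alpha}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $x>0$ we have $\P(\xi_t^*>xb_n)\sim p\,\P(|\xi|>xb_n\sqrt n)$, and similarly for $\eta_t^*$. Hence
\[
n\,\P(\xi_t^*>xb_n,\ \eta_t^*>yb_n)\to\varkappa\,x^{-\alpha_1}y^{-\alpha_2},\qquad x,y>0,
\]
where $\varkappa=c_1c_2\psi_\infty$ in the critical case and $\varkappa=1$ in the supercritical case. This is vague convergence of measures on $(0,\infty]^2$.

In the coordinates $s=x^{-2}$, $u=y^{-2}$, the limit measure is $\varkappa\,d(s^{\alpha_1/2})\,d(u^{\alpha_2/2})$. The sets $\{(1+s)(1+u)<1/\theta\}$ and $\{s+u<1/z\}$ are relatively compact and have null boundary. Integrating over them gives, in the two respective cases,
\[
n\,\P(\Theta_t>\theta)\to\Lambda(\theta),\qquad n\,\P(\Delta_t>zb_n^2)\to k_\alpha z^{-\alpha}.
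\]
The point processes of the iid variables $\Theta_t$ and $\Delta_t/b_n^2$ therefore converge to Poisson processes with these mean measures; see Resnick \cite[Proposition 3.21]{resnick}. Thus, jointly for $j\le k$,
\begin{equation}\label{eq:order}
\Theta_{(j)}\cid\Lambda^{-1}(\Gamma_j),\qquad\text{respectively}\qquad b_n^{-2}\Delta_{(j)}\cid(k_\alpha/\Gamma_j)^{1/\alpha}.
\end{equation}
Part (1) follows from Theorem~\ref{thm:rv}(1) and \eqref{eq:lower}. Part (2) follows from Theorem~\ref{thm:rv}(2) and Weyl's inequality.
\end{proof}

\subsection{Eigenvectors}
Let $t_k$ be the observation with $\Delta_{t_k}=\Delta_{(k)}$, and let $e_1,\dots,e_n$ be the coordinate vectors of $\R^n$.

\begin{theorem}
Assume \eqref{eq:rv}. In the supercritical case, for every fixed $k$,
\[
\min_{\pm}|w_k\pm e_{t_k}|\cip0 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rv}(2) and Weyl's inequality,
\[
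\big|(\diag(\Delta_1,\dots,\Delta_n)-\Delta_{(k)}I)\,w_k\big|=o_\P(b_n^2).
\]
By \eqref{eq:order}, $b_n^{-2}\min_{t\ne t_k}|\Delta_t-\Delta_{(k)}|$ converges in distribution to a strictly positive variable. Hence the coordinates of $w_k$ other than the $t_k$th have total norm $\op$.
\end{proof}

Since $|H_Xw_k|^2=\lambda_k\cip1$, the same conclusion holds for the canonical variate $H_Xw_k/|H_Xw_k|$ of $X$.

\section{Proofs of Theorems \ref{thm:approx} and \ref{thm:rv}}\label{sec:proofs}

We proceed as follows.
\begin{enumerate}
\item We split each data matrix into a bounded part and a part of rank $o(n)$.
\item We evaluate quadratic forms in the bounded part, uniformly over subspaces of dimension $o(n)$.
\item We deduce Theorem~\ref{thm:approx} by counting negative eigenvalues.
\item We prove Theorem~\ref{thm:rv} by isolating the observations that are large in both samples.
\end{enumerate}

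\subsection{Splitting off the tails}
Let $G$ be an $n\times m$ matrix, $m\le n$, with iid $N(0,1/n)$ entries, independent of everything else. Let $\F=\F_n$ be a $\sigma$-field. We call an $n\times m$ matrix $B$ \emph{tame given $\F$} if the following conditions hold.
\begin{itemize}
\item Given $\F$, the entries are independent and differ from their conditional means by at most $2n^{-1/2}\log n$.
\item Their conditional variances are $s_{ti}^2/n$ with $0\le s_{ti}\le2$, and
\[
\big\|\E[B\,|\,\F]+(s_{ti}G_{ti})_{t,i}-G\big\|\cip0 .
\]
\end{itemize}
Adding an $\F$-measurable matrix of norm $\op$ preserves tameness.

\begin{lemma}\label{lem:split}
Let $\F$ be generated by the $\tilde\xi_{ti}$ and by any random variables independent of $X$. Then $n^{-1/2}X-L_X$ is tame given $\F$. Moreover, there is an $\F$-measurable matrix $L_X^\circ$ of rank $o(n)$ with $\|L_X-L_X^\circ\|\cip0$.
\end{lemma}

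\begin{proof}
Let $\chi_{ti}=\1_{\{|\xi_{ti}|>\log n\}}$. Let $\mu_n\to0$ and $\sigma_n^2\to1$ be the mean and the variance of $\xi$ given $|\xi|\le\log n$. Given $\F$, the entries of $n^{-1/2}X-L_X$ are independent and suitably bounded. Their means are $n^{-1/2}\mu_n(\E\chi_{ti}-\chi_{ti})$, and $s_{ti}=\sigma_n(1-\chi_{ti})$.

The matrix of conditional means has norm $\op$ by Corollary~\ref{cor:small}. So has $(\chi_{ti}G_{ti})$, because whp it is unchanged by truncating the $G_{ti}$ at $\pm n^{-1/4}$. Since $\|G\|=O_\P(1)$, tameness follows.

Next, $\E\|L_X\|_F^2\le n\tau_n$. Let $L_X^\circ$ be a best approximation of $L_X$ of rank at most $s=\lfloor n\sqrt{\tau_n}\rfloor$. Then
\[
\E\|L_X-L_X^\circ\|^2\le\frac{n\tau_n}{s+1}\le\sqrt{\tau_n}\to0 .\qedhere
\]
\end{proof}

Consequently,
\begin{equation}\label{eq:split}
n^{-1/2}X=B_X+L_X^\circ,\qquad n^{-1/2}Y=B_Y+L_Y^\circ,
\end{equation}
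where each of $B_X,B_Y$ is tame given its own tail part and the whole other sample. The $n\times(p+q)$ matrix $(B_X,B_Y)$ is tame given both tail parts.

For $n+m\le N\le4n$, let $\widehat B$ be the matrix $\left(\begin{smallmatrix}0&B\\B'&0\end{smallmatrix}\right)$, extended by zeros to size $N\times N$.

\begin{lemma}\label{lem:transfer}
Let $B$ be tame given $\F$. Then $\|B\|\le3$ whp. Let $Z_0$ and $D$ be $\F$-measurable symmetric $N\times N$ matrices with $\|D\|\le1$, and let $J\subset\R$ be compact. Suppose that for some constant $c$, whp,
\[
\sup_{x\in J}\|(Z_0+xD+\widehat G)^{-1}\|\le c .
\]
Then whp $Z_0+xD+\widehat B$ is invertible for all $x\in J$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:bvh} conditionally on $\F$, with one summand for each entry of $B$. Here $\sigma\le2$, $\sigma_*\le3n^{-1/2}$ and $R\le2n^{-1/2}\log n$, and we take $t=2\log n$. By tameness and Weyl's inequality, the Hausdorff distance between the spectra of $Z_0+xD+\widehat B$ and $Z_0+xD+\widehat G$ is $\op$ for each $x$.

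Both spectra are $1$-Lipschitz in $x$, so the convergence is uniform on $J$. This gives the invertibility. The choice $Z_0=D=0$ gives $\|B\|=\|G\|+\op\le2+\op$.
\end{proof}

\subsection{Quadratic forms in a tame matrix}

\begin{proposition}\label{prop:key}
Let the $n\times m$ matrix $B$ be tame given $\F$. Let $\U\subset\R^m$ and $\W\subset\R^n$ be $\F$-measurable subspaces of dimension $o_\P(n)$. Consider either of the following settings.
\begin{enumerate}
\item[(a)] $m/n\to c_*\in(0,1)$, $F=I$, $\kappa=1-c_*$ and $\overline K=\kappa I$.
\item[(b)] $m=q$ and $F=rI-H$, where $H$ is an $\F$-measurable projection of rank $p$ and $r=g(\theta)$ for a fixed $\theta\in(\theta_c,1)$. Here $\overline K=\kappa(I-\theta^{-1}\widetilde H)$, with a suitable constant $\kappa=\kappa(\theta,c_1,c_2)>0$.
\end{enumerate}
Then there is $c_0>0$ such that $B'FB\succeq c_0I$ whp. Moreover, uniformly in $a\in\U$ and $y\in\W$,
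\begin{equation}\label{eq:key}
\min_{v\in a+\U^\perp}(y+Bv)'F(y+Bv)=\kappa|a|^2+y'\overline Ky+\op\,(|a|^2+|y|^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $M=B'FB$. If $M$ is invertible, put $K=F-FBM^{-1}B'F$. Then
\begin{equation}\label{eq:block}
\mathcal H_B=\begin{pmatrix}-F^{-1}&B\\B'&0\end{pmatrix}\quad\text{has inverse}\quad
\mathcal R_B=\begin{pmatrix}-K&FBM^{-1}\\M^{-1}B'F&M^{-1}\end{pmatrix}.
\end{equation}
Let the columns of $U$ and $W$ be orthonormal bases of $\U$ and $\W$. Define
\[
O=\diag(W,U),\qquad\overline{\mathcal R}=\diag(-\overline K,\kappa^{-1}I),\qquad E_B=O'(\mathcal R_B-\overline{\mathcal R})O .
\]
The main task is to prove that $\|E_B\|\cip0$. In Steps 1 and 2 we do this for $B=G$. There we condition on $\F$, and in setting (b) we rotate $\R^n$ so that $H=\diag(I_p,0)$.

\smallskip\noindent\emph{Step 1: the Gaussian case, reduction to traces.}
The extreme singular values of $G$ converge to $1\pm\sqrt{\lim m/n}$; see \cite{baisil}. In setting (b), let $\lambda_1^G\ge\dots\ge\lambda_q^G$ be the eigenvalues of $(G'G)^{-1}G'HG$. By rotation invariance they are distributed as the $\lambda_k$ of two Gaussian samples. So $\lambda_1^G\cip\lambda_+<r$ by \eqref{eq:edge}, and $M\succeq(r-\lambda_1^G)G'G$. In both settings we conclude that whp
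\[
M\succeq2c_0I,\qquad\|G\|\le3,\qquad\|\mathcal R_G\|\le c .
\]

Divide the $n+m$ coordinates into blocks of sizes $n,m$ in setting (a), and of sizes $p,n-p,q$ in setting (b). The law of $\mathcal R_G$ is invariant under conjugation by a block diagonal orthogonal matrix $\Omega$. Take the blocks of $\Omega$ independent and Haar distributed. Let $\mathcal R^\circ$ be the block scalar matrix whose diagonal blocks have the same traces as those of $\mathcal R_G$.

Fix a unit vector $x$ and condition on $G$. The variable $x'\Omega'\mathcal R_G\Omega x$ has mean $x'\mathcal R^\circ x$. It is a $2\|\mathcal R_G\|$-Lipschitz function of at most three independent uniform vectors on spheres of dimension of order $n$. On the event $\|\mathcal R_G\|\le c$, concentration on the sphere bounds the probability of a deviation larger than $\ep$ by $c\,e^{-n\ep^2/c}$. The unit sphere of $\W\oplus\U$ has a $1/4$-net with $e^{o_\P(n)}$ points. A union bound gives
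\begin{equation}\label{eq:iso}
\|O'(\mathcal R_G-\mathcal R^\circ)O\|\cip0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the Gaussian case, evaluation of the traces.}
We show that $\|\mathcal R^\circ-\overline{\mathcal R}\|\cip0$. In setting (a), $\tr K=n-m$, and $m^{-1}\tr(G'G)^{-1}\cip1/(1-c_*)$ by the Mar\v cenko--Pastur law and the bound on the smallest singular value.

In setting (b), put
\[
\phi_1=\frac1p\sum_{t\le p}\frac{K_{tt}}{r-1},\qquad\phi_0=\frac1{n-p}\sum_{t>p}\frac{K_{tt}}{r},\qquad\nu=\frac1n\tr M^{-1}.
\]
These quantities are bounded whp. Since $\tr(F^{-1}K)=n-q$,
\begin{equation}\label{eq:sc1}
c_1\phi_1+(1-c_1)\phi_0=1-c_2+\op .
\end{equation}

Let $G_t'$ be row $t$ of $G$ and $M_t=M-F_{tt}G_tG_t'$. The Sherman--Morrison formula gives
\[
K_{tt}\,\big(1+F_{tt}\,G_t'M_t^{-1}G_t\big)=F_{tt}.
\]
Take $t=1$ or $t=n$. The matrix $M_t$ is independent of $G_t$ and has the same form as $M$, with one row less, so $M_t\succeq c_0I$ whp. Also $M_t^{-1}-M^{-1}$ has rank one and bounded norm. Hence $G_t'M_t^{-1}G_t=\nu+\op$. By \eqref{eq:iso}, applied to the span of $e_1$ and $e_n$, we have $K_{11}=(r-1)\phi_1+\op$ and $K_{nn}=r\phi_0+\op$. Therefore
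\begin{equation}\label{eq:sc2}
\phi_1\big(1+(r-1)\nu\big)=1+\op,\qquad\phi_0(1+r\nu)=1+\op .
\end{equation}
It follows that $\nu\phi_0\phi_1=\phi_1-\phi_0+\op$, and then that
\begin{equation}\label{eq:sc3}
r(\phi_1-\phi_0)=(1-\phi_0)\phi_1+\op .
\end{equation}

The definition of $K$ gives
\[
\phi_1=1+\frac{1-r}{p}\sum_{j=1}^q\frac{\lambda_j^G}{r-\lambda_j^G}.
\]
So $\phi_1\ge1$, and $\phi_1$ is non-increasing in $r\in(\lambda_1^G,1)$. Define $\vartheta=\vartheta(r)\in(0,1]$ by $\phi_1=1-c_2+c_2/\vartheta$. It is non-decreasing in $r$ and whp bounded away from zero. By \eqref{eq:sc1},
\[
\phi_0=1-c_2-\frac{c_1c_2}{(1-c_1)\vartheta}+\op,\qquad
\phi_1-\phi_0=\frac{c_2}{(1-c_1)\vartheta}+\op .
\]
Substituting into \eqref{eq:sc3} yields $g(\vartheta)=r+\op$.

The equation $g(x)=r$ has two roots, $\theta_-(r)<\theta_c$ and $\theta$, and $\theta_-(r)$ is strictly decreasing in $r$. Apply the same argument to some $r'\in(\lambda_+,r)$. It gives
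\[
\vartheta(r)\ge\vartheta(r')\ge\theta_-(r')-\op,\qquad\text{where }\theta_-(r')>\theta_-(r).
\]
This excludes the smaller root, so $\vartheta(r)\cip\theta$.

In particular $\phi_0\cip(1-c_2)(1-\theta_c^2/\theta)>0$, and $\nu$ converges in probability to a constant $\nu_0>0$. Put $\kappa=c_2/\nu_0$. Then $q^{-1}\tr M^{-1}\cip1/\kappa$. By \eqref{eq:sc2},
\[
(r-1)\phi_1\cip\kappa\Big(1-\frac1\theta\Big),\qquad r\phi_0\cip\kappa\Big(1+\frac{c_1}{(1-c_1)\theta}\Big).
\]
These are the eigenvalues of $\overline K$ on the range and on the kernel of $H$. Hence $\|\mathcal R^\circ-\overline{\mathcal R}\|\cip0$, and \eqref{eq:iso} gives $\|E_G\|\cip0$.

\smallskip\noindent\emph{Step 3: transfer to $B$.}
The matrix
\[
\begin{pmatrix}-F^{-1}&B\\B'&-xI\end{pmatrix}
\]
is singular exactly when $x$ is an eigenvalue of $M$. Otherwise its inverse is given by \eqref{eq:block} with $M-xI$ in place of $M$. For $B=G$, this inverse is whp uniformly bounded on $x\in[-10,c_0]$. By Lemma~\ref{lem:transfer}, whp $B'FB$ has no eigenvalue in this interval. As $\|B'FB\|\le9$ whp, we obtain $B'FB\succeq c_0I$. Consequently $\|E_B\|\le c_3$ whp for some constant $c_3$.

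Now fix $\ep>0$ and consider
\[
\begin{pmatrix}\mathcal H_B&O\\O'&O'\overline{\mathcal R}O+xI\end{pmatrix},\qquad\ep\le|x|\le c_3 .
\]
The Schur complement of its upper left block is $xI-E_B$. For $B=G$ we have $\|E_G\|\le\ep/2$ whp, so the inverse of this matrix is uniformly bounded. By Lemma~\ref{lem:transfer}, whp $E_B$ has no eigenvalue $x$ with $\ep\le|x|\le c_3$. Since $E_B$ is symmetric, $\|E_B\|\le\ep$ whp.

\smallskip\noindent\emph{Step 4: completing the square.}
With $w=v+M^{-1}B'Fy$,
\[
(y+Bv)'F(y+Bv)=w'Mw+y'Ky .
\]
The constraint $v\in a+\U^\perp$ means that $U'w=z$, where $z=U'a+U'M^{-1}B'Fy$. Under this constraint the minimum of $w'Mw$ is $z'(U'M^{-1}U)^{-1}z$. The blocks of the relation $\|E_B\|\cip0$ give, uniformly in $a$ and $y$,
\[
\|U'M^{-1}U-\kappa^{-1}I\|\cip0,\quad |z-U'a|=\op|y|,\quad y'Ky=y'\overline Ky+\op|y|^2 .
\]
This proves \eqref{eq:key}.
\end{proof}

We record one consequence; compare Tikhomirov \cite{tikhomirov}. In setting (a), let $L$ be $\F$-measurable of rank $o_\P(n)$. Then whp
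\begin{equation}\label{eq:smin}
|(B+L)v|\ge c\,|v|\qquad\text{for all }v\in\R^m .
\end{equation}
Indeed, let $\U$ and $\W$ be the row and column spaces of $L$. Then \eqref{eq:key} gives $|Lv|\le c\,|(B+L)v|$, and $\sqrt{c_0}\,|v|\le|Bv|\le|(B+L)v|+|Lv|$. In particular, $X$, $Y$ and $(X,Y)$ have full column rank whp.

\subsection{Proof of Theorem \ref{thm:approx}}
By Lemma~\ref{lem:theta}(2), we may replace $L_X,L_Y$ by $L_X^\circ,L_Y^\circ$.

\begin{proof}[Proof of part (1)]
Let $\F$ be generated by $H$ and the tail part of $Y$. Write $L=L_Y^\circ$ and $\theta_k=\theta_k[\widetilde H,L]$, and let $\U,\W$ be the row and column spaces of $L$. Fix $\theta\in(\theta_c,1)$ and put $F=g(\theta)I-H$.

The number of $k$ with $\lambda_k(H)>g(\theta)$ equals the number of negative eigenvalues of the quadratic form
\[
v\mapsto v'(B_Y+L)'F(B_Y+L)v .
\]
On $\U^\perp$ this form is $v'B_Y'FB_Yv$, which is whp positive definite. So the form has as many negative eigenvalues as its Schur complement on $\U$, which is obtained by minimizing over $v\in a+\U^\perp$. By \eqref{eq:key} with $y=La$, the Schur complement is
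\[
a\mapsto\kappa\big(|a|^2+|La|^2-\theta^{-1}a'L'\widetilde HLa\big)+\op\big(|a|^2+|La|^2\big).
\]
For every $\ep\in(0,\theta_c)$, the min-max principle now gives, whp,
\[
\#\{k:\theta_k>\theta+\ep\}\le\#\{k:\lambda_k(H)>g(\theta)\}\le\#\{k:\theta_k>\theta-\ep\}.
\]
Apply this for all $\theta$ in a finite $\ep$-net of $(\theta_c,1)$. We have $\theta_k\le1$ and $\lambda_k(H)\le1$, and $g$ is an increasing Lipschitz bijection from $[\theta_c,1]$ onto $[\lambda_+,1]$. Hence whp
\[
\max_{k\le q}|\lambda_k(H)\vee\lambda_+-\gamma(\theta_k)|\le c\,\ep .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (2)]
Now let $\F$ be generated by $Y$ and the tail part of $X$. Write $L=L_X^\circ$. Let $\U$ be the row space of $L$, and let $\W$ be the sum of the column spaces of $L$ and $L_Y^\circ$. Proposition~\ref{prop:key}(a) gives, uniformly in $w\in\W$,
\begin{align*}
w'(I-H_X)w&=\min_{a\in\U}\ \min_{v\in a+\U^\perp}|w+La+B_Xv|^2\\
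&=(1-c_1+\op)\min_{a\in\U}\big(|a|^2+|w+La|^2\big)\\
&=(1-c_1+\op)\,w'(I-\Pi(L))w .
\end{align*}
Since $I-\widetilde H_X=(I-H_X)/(1-c_1)$, this implies
\[
w'\widetilde H_Xw=w'\Pi(L)w+\op|w|^2,\qquad w\in\W .
\]
By Lemma~\ref{lem:theta}(1),
\[
\max_k\big|\theta_k[\widetilde H_X,L_Y^\circ]-\theta_k(L_X^\circ,L_Y^\circ)\big|\cip0 .
\]
It remains to apply part (1) with $H=H_X$, which has rank $p$ whp.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rv}}\label{sec:proofrv}
Under \eqref{eq:rv}, both $\xi$ and $\eta$ have a finite moment of order greater than $2$. Hence $\pi_X,\pi_Y\le n^{-\delta}$ for some $\delta\in(0,1)$ and all large $n$. Let $A$ and $C$ be the sparse approximations of $L_X$ and $L_Y$ from Lemma~\ref{lem:sparse}, and let $d$ be as in that lemma. These matrices have rank $o_\P(n)$, so we may take $L_X^\circ=A$ and $L_Y^\circ=C$ in \eqref{eq:split}.

Fix $\ep>0$ and put
\[
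T_\ep=\{t:\xi_t^*\wedge\eta_t^*>\ep b_n\}.
\]
The expected number of triples $(t,i,j)$ with $|\xi_{ti}|,|\eta_{tj}|>\ep b_n\sqrt n$ is bounded. Given such a triple, consider row $t$ of $A$ and of $C$, column $i$ of $A$, and column $j$ of $C$. By Lemma~\ref{lem:sparse}, they contain a further non-zero entry with probability at most $4n^{-\delta/2}$.

Therefore whp, up to permutations and signs,
\begin{equation}\label{eq:sum}
A=\diag(\xi_t^*:t\in T_\ep)\oplus A_0,\qquad C=\diag(\eta_t^*:t\in T_\ep)\oplus C_0 .
\end{equation}
For each remaining row index, all entries of $A_0$ in that row, or all entries of $C_0$ in that row, are bounded by $\ep b_n$. Lemmas~\ref{lem:sparse} and~\ref{lem:theta}(3) give, whp,
\begin{equation}\label{eq:rest}
\theta_1(A_0,C_0)\le f(d^2\ep^2b_n^2).
\end{equation}

\begin{proof}[The critical case]
Here $b_n=1$. By \eqref{eq:sum} and \eqref{eq:rest}, the list $(\theta_k(A,C))$ consists of the $\Theta_t$, $t\in T_\ep$, and of numbers in $[0,d^2\ep^2]$. The same is true of the list $(\Theta_t)_{t\le n}$. Hence whp
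\[
\max_{k\le q}|\theta_k(A,C)-\Theta_{(k)}|\le d^2\ep^2 .
\]
As $\ep$ is arbitrary, the claim follows from Theorem~\ref{thm:approx}(2) and Lemma~\ref{lem:theta}(2).
\end{proof}

\begin{proof}[The supercritical case]
Define
\[
Q=n^{-1}Y'(I-H_X)Y,\qquad N=I+C'(I+AA')^{-1}C .
\]
Then $\Xi=(B_Y+C)Q^{-1}(B_Y+C)'$. We first treat $CN^{-1}C'$ and then compare it with $\Xi$.

By \eqref{eq:sum}, whp $CN^{-1}C'$ is the direct sum of the scalars
\[
\big(\eta_t^{*-2}+(1+\xi_t^{*2})^{-1}\big)^{-1},\qquad t\in T_\ep,
\]
and the block $C_0N_0^{-1}C_0'$, where $N_0=I+C_0'(I+A_0A_0')^{-1}C_0$. Each scalar differs from $\Delta_t$ by at most $1$. Moreover,
\[
N_0=I+C_0'C_0-C_0'\Pi(A_0)C_0\succeq\big(1-\theta_1(A_0,C_0)\big)(I+C_0'C_0).
\]
So by \eqref{eq:rest} the block has norm at most $1+d^2\ep^2b_n^2$. For $t\notin T_\ep$ we have $\Delta_t\le(\xi_t^*\wedge\eta_t^*)^2\le\ep^2b_n^2$. Since $b_n\to\infty$ and $\ep$ is arbitrary,
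\begin{equation}\label{eq:CN}
b_n^{-2}\big\|CN^{-1}C'-\diag(\Delta_1,\dots,\Delta_n)\big\|\cip0 .
\end{equation}
A union bound over triples gives $\max_t\Delta_t=O_\P(b_n^2)$. Hence $\|CN^{-1}C'\|=O_\P(b_n^2)$.

Next, $v'Qv=n^{-1}\min_u|Xu+Yv|^2$, so $Q\succeq cI$ whp by \eqref{eq:smin}. Let $\U_X,\U_Y$ be the row spaces of $A,C$. Apply Proposition~\ref{prop:key}(a) to $(B_X,B_Y)$, with $\U=\U_X\oplus\U_Y$ and with $\W$ the sum of the column spaces of $A$ and $C$. Uniformly in $b\in\U_Y$,
\begin{align*}
\min_{v\in b+\U_Y^\perp}v'Qv&=(1-c_1-c_2+\op)\min_{a\in\U_X}\big(|a|^2+|b|^2+|Aa+Cb|^2\big)\\
&=(1-c_1-c_2+\op)\,b'Nb .
\end{align*}
Let the columns of $U$ be an orthonormal basis of $\U_Y$. In this basis, the form on the left has matrix $(U'Q^{-1}U)^{-1}$. Also $N$ maps $\U_Y$ into itself, and $C=CUU'$. Inverting the two forms gives
\[
\big\|(1-c_1-c_2)\,CQ^{-1}C'-CN^{-1}C'\big\|=\op\,\|CN^{-1}C'\|=o_\P(b_n^2).
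\]
In particular $\|CQ^{-1/2}\|=O_\P(b_n)$, while $\|B_YQ^{-1/2}\|=O_\P(1)$. Therefore $\|\Xi-CQ^{-1}C'\|=O_\P(b_n)$. Together with \eqref{eq:CN}, this completes the proof.
\end{proof}

\section{Generalization to correlated samples}\label{sec:spiked}

We now add a fixed number $h$ of common factors, as in \cite{mayang}:
\[
X^\sharp=X+ZR_1',\qquad Y^\sharp=Y+ZR_2' .
\]
The $n\times h$ matrix $Z$ is independent of $(X,Y)$, and its entries are iid copies of a variable with mean zero and variance one. The deterministic matrices $R_1\in\R^{p\times h}$ and $R_2\in\R^{q\times h}$ have bounded norms. The squared population canonical correlations are $\varrho_k=\theta_k(R_1',R_2')$, and $\varrho_k=0$ for $k>h$. We write $\lambda_k^\sharp$ for their sample counterparts.

\begin{theorem}
Let $\theta_1^\sharp\ge\theta_2^\sharp\ge\cdots$ be the decreasing rearrangement of the combined lists $(\varrho_k)_{k\le h}$ and $(\theta_k(L_X,L_Y))_{k\le q}$. Then
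\[
\max_{k\le q}\big|\lambda_k^\sharp\vee\lambda_+-\gamma(\theta_k^\sharp)\big|\cip0 .
\]
If $\psi(x)\to0$, then $\lambda_k^\sharp-\gamma(\varrho_k)\cip0$ for every fixed $k$.
\end{theorem}

\begin{proof}
Include $Z$ in all the $\sigma$-fields of Section~\ref{sec:proofs}, and add $n^{-1/2}ZR_1'$ and $n^{-1/2}ZR_2'$ to the low-rank parts in \eqref{eq:split}. The ranks remain $o(n)$. The proof of Theorem~\ref{thm:approx} then applies without change. It approximates $\lambda_k^\sharp\vee\lambda_+$, uniformly in $k$, by
\[
\gamma\big(\theta_k(L_X+n^{-1/2}ZR_1',\ L_Y+n^{-1/2}ZR_2')\big).
\]

By the law of large numbers, $n^{-1/2}Z$ is within $\op$ of the isometry $V=Z(Z'Z)^{-1/2}$. Let $P_0,P_1,P_2$ be the projections onto the column spaces of $Z,R_1,R_2$. They have rank at most $h$ and are independent of $(X,Y)$. Hence
\[
\E\|P_0L_X\|_F^2\le h\tau_n,\qquad\E\|L_XP_1\|_F^2\le h\tau_n .
\]
So $L_X$ is within $\op$ of $L_X^\perp=(I-P_0)L_X(I-P_1)$. In the same way, $L_Y$ is within $\op$ of $L_Y^\perp=(I-P_0)L_Y(I-P_2)$.

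The pair $(L_X^\perp+VR_1',\,L_Y^\perp+VR_2')$ is the direct sum of $(L_X^\perp,L_Y^\perp)$ and $(VR_1',VR_2')$. Since $\theta_k(VR_1',VR_2')=\varrho_k$, the first statement follows from Lemma~\ref{lem:theta}(2).

The column spaces of $X$ and $X^\sharp$ share a subspace of codimension at most $h$, and so do those of $Y$ and $Y^\sharp$. By interlacing, $\lambda_k^\sharp\ge\lambda_{k+2h}$. The second statement now follows from \eqref{eq:lower} and \eqref{eq:theta0}.
\end{proof}

Thus the outlier locations of \cite{bhpz,mayang} remain valid under the condition of Theorem~\ref{thm:iff}. That theorem shows that the condition cannot be weakened, already for $R_1=R_2=0$.

\appendix
\section{Universality, large deviations and perturbation bounds}\label{app}

\subsection{Universality of the spectrum}
The following result is Theorem 2.6 of Brailovskaya and van Handel \cite{bvh}.

\begin{theorem}\label{thm:bvh}
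Let $S=Z_0+\sum_iZ_i$, where $Z_0$ is a deterministic symmetric $N\times N$ matrix and the $Z_i$ are independent centered symmetric matrices with $\|Z_i\|\le R$ almost surely. Let $S^G$ be a Gaussian symmetric matrix whose entries have the same means and covariances as those of $S$. Put
\[
\sigma^2=\|\E(S-Z_0)^2\|,\qquad\sigma_*^2=\sup_{|v|=|w|=1}\E|v'(S-Z_0)w|^2 .
\]
There is a universal constant $c$ such that, for every $t\ge0$, the Hausdorff distance between the spectra of $S$ and $S^G$ exceeds
\[
c\,\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)
\]
with probability at most $Ne^{-t}$.
\end{theorem}

\begin{corollary}\label{cor:small}
Let $A$ be an $n\times m$ matrix, $m\le n$, with iid centered entries of variance $o(1/n)$. Suppose that the entries are bounded by $c\,n^{-\delta}$ for some $\delta>0$. Then $\|A\|\cip0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bvh} to $\widehat A$ with $t=2\log n$. The Gaussian model is $o(1)\,\widehat G$.
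\end{proof}

\subsection{Large deviations of the diagonal}

\begin{lemma}\label{lem:ld}
For every $\ep>0$ there is a constant $c(\ep)$ such that $\P(D_t>\ep)\le c(\ep)\,\pi_X$ for all large $n$.
\end{lemma}

\begin{proof}
Put $V_i=\min(\tilde\xi_{ti}^2/n,1)$ and $m_k=p\,\E V_1^k$. Then $m_1\le\tau_n$ and $m_6\le m_4\le\pi_X$. By H\"older's inequality, $m_2^3\le m_1^2m_4\le\pi_X$ for large $n$.

Outside an event of probability at most $\pi_X$, all $|\xi_{ti}|\le\sqrt n$, and then $D_t\le2\sum_iV_i+2\tau_n$. For large $n$, Rosenthal's inequality of order $6$ gives
\[
\P(D_t>\ep)\le\pi_X+\P\Big(\sum_i(V_i-\E V_i)>\frac\ep4\Big)\le\pi_X+c\,\ep^{-6}(m_6+m_2^3).\qedhere
\]
\end{proof}

\subsection{Sparse approximation of the tail part}

\begin{lemma}\label{lem:sparse}
Suppose that $\pi_Y\le n^{-\delta}$ along a sequence of integers $n$, where $\delta\in(0,1]$. Put $d=\lceil2/\delta\rceil$ and
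\[
C=n^{-1/2}\big(\eta_{tj}\1_{\{|\eta_{tj}|>n^{1/2-\delta/16}\}}\big)_{t,j}.
\]
Along that sequence the following statements hold.
\begin{enumerate}
\item $\P(C_{tj}\ne0)\le n^{-1-\delta/2}$, and $C$ has rank $o_\P(n)$.
\item Whp, every submatrix $C_*$ of $C$ satisfies $\|C_*\|\le d\max_{t,j}|(C_*)_{tj}|$.
\item $\|L_Y-C\|\cip0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability bound is \eqref{eq:markov}, applied to $\eta$. It shows that $C$ has $o_\P(n)$ non-zero entries. This proves (1).

The probability that some row or column has more than $d$ non-zero entries is at most $2n^{1-(d+1)\delta/2}\to0$. Statement (2) follows, because the spectral norm is bounded by the largest absolute row or column sum.

The matrix $L_Y-(C-\E C)$ has iid centered entries, bounded by $2n^{-\delta/16}$, with variance at most $\tau_n/n$. Its norm is $\op$ by Corollary~\ref{cor:small}. Finally, by the Cauchy--Schwarz inequality,
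\[
\|\E C\|\le\sqrt n\,\P(C_{tj}\ne0)^{1/2}\le n^{-\delta/4}.\qedhere
\]
\end{proof}

\subsection{Perturbation bounds}

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item If $|w'(S-S_1)w|\le\ep|w|^2$ on the column space of $C$, then $\max_k|\theta_k[S,C]-\theta_k[S_1,C]|\le\ep$.
\item If $\|A-A_1\|\le\ep$ and $\|C-C_1\|\le\ep$ with $\ep\le1/2$, then for a universal constant $c$,
\[
\max_k|\theta_k[S,C]-\theta_k[S,C_1]|\le c\,\ep\|S\|,\qquad\max_k|\theta_k(A,C)-\theta_k(A_1,C_1)|\le c\,\ep .
\]
\item If $\|A_T\|\le\beta$ and $\|C_{T^c}\|\le\beta$ for some set of rows $T$ and some $\beta>0$, then $\theta_1(A,C)\le f(\beta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\theta_k[S,C]$ are the min-max values of the quotient
\[
\frac{v'C'SCv}{|v|^2+|Cv|^2}.
\]
This gives (1). Replacing $C$ by $C_1$ changes the quotient by at most $c\,\ep\|S\|$ for every $v$, which is the first bound in (2). For the second bound, change one argument at a time and use the symmetry of $\theta_k(A,C)$.

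For (3), note that $\theta_1(A,C)$ is the maximum of $(u'A'Cv)^2$ subject to $|u|^2+|Au|^2=|v|^2+|Cv|^2=1$. Put $\omega^2=1+\beta^{-2}$. For such $u$ and $v$,
\[
\omega^2|A_Tu|^2+|A_{T^c}u|^2\le1,\qquad|C_Tv|^2+\omega^2|C_{T^c}v|^2\le1 .
\]
By the Cauchy--Schwarz inequality,
\[
\omega\,|u'A'Cv|\le\omega|A_Tu|\cdot|C_Tv|+|A_{T^c}u|\cdot\omega|C_{T^c}v|\le1 .
\]
Since $\omega^{-2}=f(\beta^2)$, the claim follows.
\end{proof}

\end{document}
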